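\documentclass[10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\renewcommand{\thethmi}{\Alph{thmi}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\from}{\colon}
\newcommand{\bdy}{\partial}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\setminus}{\smallsetminus}

\title{Cell-like equivalent boundaries of square and cube complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\subjclass[2020]{20F65; 57N60}
\keywords{CAT(0) cube complex, visual boundary, cell-like equivalence}

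\begin{abstract}
Croke and Kleiner discovered that shearing the squares of a CAT(0) square complex into parallelograms can change the homeomorphism type of its visual boundary. Bestvina then asked whether the boundaries of a CAT(0) group are at least cell-like equivalent. We answer the equivariant form of his question affirmatively for all such deformations, with no hypothesis on the group: for any two CAT(0) parallelogram metrics on a locally finite CAT(0) square complex, a single compactum admits equivariant cell-like maps onto both boundaries. For cubulated groups of any dimension, we reach the same conclusion for all CAT(0) models in which the hyperplane stabilizers are quasiconvex. In particular, the equivariant cell-like type of the boundary of a cubulation depends only on its coarse median structure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Sec:Intro}

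A CAT(0) square complex usually supports many CAT(0) metrics besides the standard one. Edges can be stretched, and squares can often be sheared into parallelograms. These operations leave the cell structure alone, and can be performed equivariantly with respect to a given group action. Nevertheless, they can change the topology of the visual boundary. Our purpose is to show that the change is always of a mild kind.

\subsection{One group, many boundaries}
Let $G$ act geometrically on proper CAT(0) spaces $X$ and $Y$. The visual boundaries $\bdy X$ and $\bdy Y$ can be compared at several levels.
\begin{enumerate}
\item \emph{Homeomorphism.} Croke and Kleiner \cite{CK00} showed that $\bdy X$ and $\bdy Y$ need not be homeomorphic. They took the standard square complex of the group $\langle a,b,c,d \mid [a,b],[b,c],[c,d]\rangle$ and sheared one orbit of squares. Wilson \cite{Wilson} obtained uncountably many homeomorphism types by varying the angle. The equivariant homeomorphism type is more fragile still, and is sensitive to edge lengths \cite{CK02,Qing}.

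\item \emph{Shape.} The two boundaries always have the same shape, by work of Bestvina \cite{Bestvina96} and Ontaneda \cite{Ontaneda}.

\item \emph{Cell-like equivalence.} This relation lies between the other two. Ferry \cite{Ferry} showed that it is strictly finer than shape: a circle is not cell-like equivalent to a circle with a ray spiralling onto it.
\end{enumerate}

\begin{definition}\label{Def:CE}
A \emph{compactum} is a compact metrizable space. A nonempty compactum is \emph{cell-like} if every map from it to an ANR is null-homotopic. A map of compacta is \emph{cell-like} if all of its point preimages are.

Let $G$ act by homeomorphisms on compacta $A$ and $B$. A \emph{cell-like $G$--span} between them is a compactum $Z$ with a $G$--action, together with equivariant cell-like maps $A\leftarrow Z\to B$. We call $A$ and $B$ \emph{$G$--equivariantly cell-like equivalent} if they are joined by a finite chain of such spans.
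\end{definition}

Bestvina posed the following question shortly after the Croke--Kleiner example appeared \cite[Question 2.6]{BestvinaQ}. We use the equivariant formulation studied by Guilbault and Mooney \cite{GM12,GM14}.

\begin{question}\label{Ques:Bestvina}
Are all boundaries of a CAT(0) group $G$ equivariantly cell-like equivalent?
\end{question}

\subsection{Main results}
Our first theorem settles Question~\ref{Ques:Bestvina} for the type of deformation that gave rise to it.

\begin{definition}\label{Def:Parallelogram}
Let $X$ be a locally finite CAT(0) square complex. Assign a length to each edge and the shape of a Euclidean parallelogram to each square, compatibly and using finitely many isometry types. If the resulting path metric is CAT(0), we call it a \emph{parallelogram metric} on $X$.
\end{definition}

The CAT(0) requirement says that every cycle in every vertex link has length at least $2\pi$. This is a system of linear inequalities in the angles.

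\begin{thmi}\label{Thm:Squares}
Let $X$ be a locally finite CAT(0) square complex, and let $d_0,d_1$ be parallelogram metrics on $X$. Let $G$ be any group acting on $X$ by cellular isometries of both metrics. Then there is a cell-like $G$--span between $\bdy(X,d_0)$ and $\bdy(X,d_1)$.
\end{thmi}

The action need not be proper or cocompact, and $X$ need not be special or have a factor system. The second theorem holds in all dimensions and allows the underlying space to change. A subset of a CAT(0) space is \emph{$\kappa$--quasiconvex} if geodesics with endpoints in it stay in its closed $\kappa$--neighborhood.

\begin{thmi}\label{Thm:Walls}
Let $G$ act geometrically on a CAT(0) cube complex $X$ and on a proper CAT(0) space $Y$. Suppose that the stabilizer of each hyperplane of $X$ has quasiconvex orbits in $Y$. Then there is a closed $G$--invariant subset $Z\subset\bdy X\times\bdy Y$ whose two projections are cell-like.
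\end{thmi}

Two geometric actions of $G$ on CAT(0) cube complexes \emph{induce the same coarse median structure} if the equivariant quasi-isometry between them preserves medians up to bounded error; see \cite{FLS}. Rescaling the edges of a cubulation is one way to produce such a pair.

\begin{cori}\label{Cor:Median}
Let $G$ act geometrically on CAT(0) cube complexes $X$ and $Y$, inducing the same coarse median structure. Then $\bdy X$ and $\bdy Y$ are $G$--equivariantly cell-like equivalent. This persists when the edge lengths are rescaled equivariantly. When $X$ and $Y$ are square complexes, it persists for all $G$--invariant parallelogram metrics.
\end{cori}

\subsection{Invariance of boundaries: earlier work}\label{Sec:Earlier}
Previous positive answers to Question~\ref{Ques:Bestvina} rest on an algebraic decomposition of the group. Mooney \cite{Mooney} proved the non-equivariant statement for direct products with infinite factors. Guilbault and Mooney proposed a general strategy in \cite{GM12}. In \cite{GM14} they proved the equivariant statement for Croke--Kleiner admissible groups, which are certain graphs of groups with $\Z^2$ edge groups. Their theorem covers every CAT(0) model of those groups, including the original example. Theorem~\ref{Thm:Squares} restricts the models, but applies to every square complex.

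For the Tits boundary, Fern\'os, Futer and Hagen \cite{FFH} proved that rescaling the edges of a finite-dimensional CAT(0) cube complex preserves the homotopy type, equivariantly up to homotopy. Their argument needs right angles and concerns the Tits topology. Corollary~\ref{Cor:Median} supplies a counterpart for the visual topology.

We do not answer Question~\ref{Ques:Bestvina} in general. In particular, we do not treat shears in dimension three and higher, or arbitrary pairs of cubulations of one group.

\subsection{Ingredients of the proof}
Following \cite{GM12}, one would like to build the span from the accumulation set of the diagonal of $X\times X$ in the product of the two compactifications. The fibers of this set over either boundary are connected, but nothing obvious prevents them from containing essential loops. We therefore take the closure of the diagonal in a tower of \emph{covering spaces} of the product, chosen so that those loops unwrap. In dimension two, this makes the fibers cell-like (Theorem~\ref{Thm:Criterion}).

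The cost is that the closure might not be compact. It fails to be compact if the geodesics of one metric wind forever as seen from the other, like the ray in Ferry's example. The geometric part of the proof rules this out. Hyperplanes need not be quasiconvex in a parallelogram metric, as one sees already for $F_2\times\Z$ \cite{BowersRuane}. However, the edges dual to a hyperplane form a parallel transverse line field along it. The turning of a path in the hyperplane therefore telescopes to less than $\pi$, and the Gauss--Bonnet formula bounds its winding (Proposition~\ref{Prop:Tame}).

For Theorem~\ref{Thm:Walls}, no covering spaces are needed. We let $Z$ consist of the pairs $(\xi,\eta)$ that no hyperplane separates, much as in the definition of Guirardel's core \cite{Guirardel}.

\subsection{Section breakdown}
Sections~\ref{Sec:Topology} and~\ref{Sec:Cubes} collect the topological and cubical background. Section~\ref{Sec:Winding} bounds the winding of hyperplanes. Section~\ref{Sec:Diagonal} builds a span from the lifted diagonal, and Section~\ref{Sec:Deep} builds one from half-spaces. Section~\ref{Sec:Proofs} deduces the results stated above.

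\section{Cell-like compacta and visual compactifications}\label{Sec:Topology}

We will recognize cell-like compacta in two standard ways.

\begin{lemma}[Recognizing cell-like compacta]\label{Lem:Recognize}
\leavevmode
\begin{enumerate}[$(1)$]
\item\label{Itm:Nbhd} Let $N$ be a nonempty compact subset of a metrizable space. If $N$ is null-homotopic in each of its neighborhoods, then $N$ is cell-like.
\item\label{Itm:Limit} Let $F$ be the limit of an inverse sequence $F_1\leftarrow F_2\leftarrow\cdots$ of nonempty compacta. Suppose that every map from any $F_n$ to an ANR becomes null-homotopic on $F_m$ for some $m\geq n$. Then $F$ is cell-like.
\end{enumerate}
\end{lemma}

\begin{proof}
A map from $N$ to an ANR extends over a neighborhood of $N$. A map from $F$ to an ANR factors, up to homotopy, through some $F_n$; see \cite[Chapter I, \S5]{MardesicSegal}.
\end{proof}

Let $X$ be a proper CAT(0) space. We assume throughout that our spaces are unbounded, since otherwise their boundaries are empty. Write $\ol X=X\cup\bdy X$ for the visual compactification. For $x\in X$ and $z\in\ol X$, write $[x,z]$ for the segment or compactified ray from $x$ to $z$. We use the following facts; see \cite[Chapter II.8]{BH} and \cite[Theorem 1.4]{DescombesLang}.
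\begin{enumerate}[(V1)]
\item $\ol X$ is a locally contractible compactum. In particular, covering space theory applies to its open subsets.
\item The point of $[x,z]$ at distance $\min\{t,d(x,z)\}$ from $x$ depends continuously on $(x,z,t)\in X\times\ol X\times[0,\infty]$.
\item Subsets of $X$ of uniformly bounded diameter that leave every compact set have diameters tending to $0$ in $\ol X$.
\end{enumerate}
Fix a basepoint $o$, and let $\rho_t\from\ol X\to\ol X$ be the map of (V2) with $x=o$. Thus $\rho_t$ is the radial retraction to the closed ball of radius $t$. As $t\to\infty$, it converges uniformly to $\rho_\infty=\mathrm{id}$.

\begin{lemma}\label{Lem:PushIn}
\leavevmode
\begin{enumerate}[$(1)$]
\item\label{Itm:Injective} Let $K\subset X$ be compact. A loop in $X\setminus K$ that is null-homotopic in $\ol X\setminus K$ is null-homotopic in $X\setminus K$.
\item\label{Itm:Connected} If $W\subset\ol X$ is open and connected, then $W\cap X$ is connected.
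\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{Itm:Injective}, compose the null-homotopy with $\rho_t$, where the open ball of radius $t$ contains $K$ and the loop. For \ref{Itm:Connected}, join two points of $W\cap X$ by a path in $W$, and compose it with $\rho_t$ for large $t$.
\end{proof}

The next definition expresses the absence of spiralling. Simply connected spaces are understood to be connected and locally path connected.

\begin{definition}[Tame set]\label{Def:Tame}
Let $K\subset X$ be compact, and let $A\subset X\setminus K$ be simply connected. Let $V$ be the component of $\ol X\setminus K$ containing $A$, with universal cover $\wt V$. We say that $A$ is \emph{$K$--tame} if a lift $A\to\wt V$ of the inclusion has relatively compact image.
\end{definition}

For example, let $K$ be a disc in the Euclidean plane. A half-plane disjoint from $K$ is $K$--tame, whereas the tail of a logarithmic spiral is not.

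\section{Cube complexes and parallelogram metrics}\label{Sec:Cubes}

\subsection{Half-spaces}
Let $X$ be a locally finite, finite-dimensional CAT(0) cube complex. We refer to \cite{Sageev,Haglund} for background. A hyperplane $\hat h$ has two complementary components, whose closures $h,h^*$ we call \emph{half-spaces}. Thus $h\cup h^*=X$ and $h\cap h^*=\hat h$. Half-spaces are convex in the standard metric, hence simply connected. In a square complex, each hyperplane is a tree.

\begin{lemma}[Covering a neighborhood of infinity]\label{Lem:Fill}
Let $A\subset X$ be bounded and let $R\geq0$. There are finitely many half-spaces, each disjoint from $A$, with the following property. For all $x$ outside some bounded set, the closed $R$--ball about $x$ lies in the interior of one of them.
\end{lemma}

\begin{proof}
Let $L$ be a finite convex subcomplex containing $A$. Finitely many edges have exactly one endpoint in $L$. By convexity, the hyperplanes dual to these edges miss $L$. Take the half-spaces that they bound on the side away from $L$.

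Let $L_x$ be the smallest convex subcomplex containing the closed $R$--ball about $x$. Its diameter is bounded in terms of $R$ and $\dim X$, so $L_x\cap L=\varnothing$ for $x$ outside a bounded set. Every hyperplane crossed by a shortest edge path from $L$ to $L_x$ separates these two subcomplexes. The first such hyperplane belongs to our finite list.
\end{proof}

\subsection{Links and angles}\label{Sec:Links}
Now let $X$ be a square complex with a parallelogram metric. We use the following facts from \cite[Chapters I.7 and II.5]{BH}.

The link of any point of $X$ is a metric graph in which every nontrivial immersed loop has length at least $2\pi$. The angle between two directions is the minimum of $\pi$ and their distance in the link. Geodesics are polygonal, and a polygonal path is a local geodesic exactly when its incoming and outgoing directions are always at distance at least $\pi$ in the link. If $E\subset X$ is a connected subcomplex, then its links are subgraphs of the links of $X$. Hence its universal cover $\wt E$ is CAT(0).

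\begin{definition}[Bending]
The \emph{bending} of a polygonal path in $X$ at an interior point is $\pi-\theta$, where $\theta$ is the angle in $X$ between the backward and forward directions. The \emph{total bending} is the sum of these finitely many nonzero numbers.
\end{definition}

\section{Winding of hyperplanes}\label{Sec:Winding}

In this section, $X$ is a locally finite CAT(0) square complex with a fixed parallelogram metric $d$. We show that half-spaces far from a compact set $K$ are $K$--tame. The parallelogram shapes enter only through the next lemma.

\begin{lemma}[Bigons with a side in a hyperplane]\label{Lem:Bigon}
Let $E\subset X$ be a connected subcomplex. Let $c\subset\wt E$ be an arc that projects homeomorphically to an arc in a hyperplane $\hat h$ of $X$. Suppose that the geodesic $\gamma$ of $\wt E$ joining the endpoints of $c$ meets $c$ only at those endpoints. Then the projection of $\gamma$ to $X$ has total bending at most $\pi$.
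\end{lemma}

\begin{proof}
Subdivide $\wt E$ into Euclidean triangles so that the simple closed curve $c\cup\gamma$ lies in the $1$--skeleton. Let $D\to\wt E$ be a disc diagram for this curve with the fewest triangles; see \cite{McCammondWise} for generalities. Since the curve is simple, $D$ is a topological disc. By minimality, the diagram is reduced, so the link of each vertex of $D$ is immersed in the corresponding links of $\wt E$ and $X$.

Let $\theta(v)$ be the total angle of $D$ at a vertex $v$. The Gauss--Bonnet formula reads
\begin{equation}\label{Eqn:GB}
\sum_{v\notin\bdy D}\bigl(2\pi-\theta(v)\bigr)+\sum_{v\in\bdy D}\bigl(\pi-\theta(v)\bigr)=2\pi .
\end{equation}
Interior vertices have $\theta(v)\geq2\pi$, and the two endpoints of $c$ contribute at most $\pi$ each. Summing over the interior vertices of the two sides, we obtain
\begin{equation}\label{Eqn:Sides}
\sum_{v\in\operatorname{int}\gamma}\bigl(\theta(v)-\pi\bigr)\;\leq\;\sum_{v\in\operatorname{int}c}\bigl(\pi-\theta(v)\bigr).
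\end{equation}

\smallskip
\textbf{The hyperplane side:} At a point of $\hat h$, call a direction \emph{vertical} if it is parallel to the edges dual to $\hat h$. There are two vertical directions. The link of the point in $X$ consists of arcs of length $\pi$ joining them: two arcs at an interior point of a square, and one arc per adjacent square at the midpoint of an edge. At each interior point of $c$, the backward and forward directions of $c$ lie in the interiors of different arcs.

Orient $c$, and let $a_1,\ldots,a_m$ be its edges in $\bdy D$. Each $a_j$ lies in a midline of a square, and the triangle of $D$ adjacent to $a_j$ maps to one side of that midline. Let $p_j\in(0,\pi)$ be the angle between the forward direction of $a_j$ and the vertical direction pointing to that side. Since the square is a parallelogram, this angle is the same at both ends of $a_j$.

Let $v$ be the vertex between $a_j$ and $a_{j+1}$. Its link in $D$ gives an immersed path from the backward direction of $c$ to the forward direction. These lie in different arcs, so the path must first run to a vertical direction, which takes length $\pi-p_j$. Likewise, it ends with a subpath of length $p_{j+1}$ issuing from a vertical direction. Hence $\theta(v)\geq\pi-p_j+p_{j+1}$, and
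\[
\sum_{v\in\operatorname{int}c}\bigl(\pi-\theta(v)\bigr)\;\leq\;\sum_{j=1}^{m-1}(p_j-p_{j+1})\;=\;p_1-p_m\;<\;\pi .
\]

\smallskip
\textbf{The geodesic side:} Let $v$ be an interior vertex of $\gamma$. Since $\gamma$ is a geodesic of $\wt E$, we have $\theta(v)\geq\pi$. In a link of $X$, an immersed path of length $\pi$ has endpoints at distance $\pi$. So an immersed path of length $\theta(v)$ has endpoints at distance at least $\pi-(\theta(v)-\pi)$. The bending at $v$ is therefore at most $\theta(v)-\pi$, and the lemma follows from \eqref{Eqn:Sides}.
\end{proof}

\begin{lemma}[Bending controls length]\label{Lem:Length}
A polygonal path of total bending at most $\pi$, contained in the closed ball of radius $r$ about $o$, has length at most $(2+\pi)r$.
\end{lemma}

\begin{proof}
Parametrize the path $\gamma$ by arclength and set $f(t)=\frac12d(o,\gamma(t))^2$. The one-sided derivatives of $f$ lie in $[-r,r]$. On a geodesic piece, $f(t)-\frac12t^2$ is convex by the CAT(0) inequality, so $f'$ increases by at least the length of the piece.

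Consider a corner with bending $\epsilon$, at distance $s\leq r$ from $o$. If $s=0$, then $f'$ does not jump. Otherwise, let $\alpha,\beta$ be the angles that the backward and forward directions make with the direction to $o$. Then $\alpha+\beta\geq\pi-\epsilon$, so $\cos\alpha+\cos\beta\leq\epsilon$. By the first variation formula \cite[Corollary II.3.6]{BH}, $f'$ jumps from $s\cos\alpha$ to $-s\cos\beta$, and hence drops by at most $r\epsilon$. Altogether, $\operatorname{length}(\gamma)-\pi r\leq2r$.
\end{proof}

\begin{prop}[Distant half-spaces are tame]\label{Prop:Tame}
For every compact set $K\subset X$, there is a closed ball $B\supset K$ such that every half-space disjoint from $B$ is $K$--tame.
\end{prop}

\begin{proof}
Let $E'$ be the union of the closed cells of $X$ that miss $K$. Choose a closed ball $B$, of radius $r$ about $o$, whose interior contains the closure of $X\setminus E'$. Let $h$ be a half-space disjoint from $B$. Let $E$ and $V$ be the components of $E'$ and $\ol X\setminus K$ containing $h$. Fix a lift $s\from h\to\wt V$ and a point $y_0\in\hat h$.

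\smallskip
\textbf{Tightening a path in $\hat h$:} Given $y\in\hat h$, let $c$ be the arc from $y_0$ to $y$ in the tree $\hat h$. Lift it to an arc $\tilde c\subset\wt E$. Let $\tilde\gamma$ be the geodesic of $\wt E$ with the same endpoints, and let $\gamma$ be its projection. Then $\gamma$ is homotopic to $c$ in $E$, relative to its endpoints. We claim that $\gamma$ consists of a path of length at most
\[
\ell=d(y_0,o)+(3+\pi)r,
\]
followed by a geodesic of $X$.

This is clear if $\gamma$ has no bending. Otherwise, write $\gamma=\gamma_1\gamma_2\gamma_3$, where $\gamma_2$ runs from the first point of nonzero bending to the last. Then $\gamma_1$ and $\gamma_3$ are geodesics of $X$. Bending can only occur in the closure of $X\setminus E'$, hence in $B$. Consecutive bending points are joined by geodesics of $X$, so $\gamma_2\subset B$ by convexity. In particular, the corresponding subarc $\tilde\gamma_2\subset\tilde\gamma$ misses $\tilde c$.

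Extend $\tilde\gamma_2$ along $\tilde\gamma$ in both directions until it first meets $\tilde c$. Lemma~\ref{Lem:Bigon} applies to the resulting geodesic and the subarc of $\tilde c$ between its endpoints. So $\gamma_2$ has total bending at most $\pi$, and hence length at most $(2+\pi)r$ by Lemma~\ref{Lem:Length}. Since $\gamma_1$ has length at most $d(y_0,o)+r$, the claim follows.

\smallskip
\textbf{The hyperplane is tame:} Consider the paths in $E$ of length at most $\ell$ starting at $y_0$, and lift them to $\wt V$ starting at $s(y_0)$. By the Arzel\`a--Ascoli theorem, their endpoints form a compact set $C$.

Let $P$ be the set of pairs $(\tilde x,z)\in C\times\ol X$ such that $[x,z]\cap X\subset E$, where $x\in E$ is the image of $\tilde x$. By (V2), the set $P$ is closed, hence compact. By (V2) and homotopy lifting, the endpoint of the lift of $[x,z]$ starting at $\tilde x$ is a continuous function $P\to\wt V$. The claim shows that $s(\hat h)$ lies in its image. Thus $s(\hat h)$ is relatively compact.

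\smallskip
\textbf{The half-space is tame:} Let $M$ be the complement in $\ol X$ of the open ball of radius $r$ about $o$. It is a compact subset of $\ol X\setminus K$, and the maps $\rho_t$ for $r\leq t\leq\infty$ deformation retract it to the sphere $S$ of radius $r$. Let $\wt M,\wt S\subset\wt V$ be the preimages of $M,S$, and lift the deformation to obtain $\tilde\rho_r\from\wt M\to\wt S$. The covering $\wt M\to M\cap V$ is the pullback of $\wt S\to S\cap V$ under $\rho_r$, and $M\cap V$ is compact. Hence $\tilde\rho_r$ is proper.

Given $x\in h$, let $[y,x]$ be the maximal terminal subsegment of $[o,x]$ contained in $h$. Then $y\in\hat h$, and $s$ lifts $[y,x]$, so $\tilde\rho_r(s(x))=\tilde\rho_r(s(y))$. Therefore $\tilde\rho_r(s(h))=\tilde\rho_r(s(\hat h))$ is relatively compact. By properness, so is $s(h)$.
\end{proof}

\section{The lifted diagonal}\label{Sec:Diagonal}

The goal of this section is the following criterion, which does not involve squares.

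\begin{theorem}\label{Thm:Criterion}
Let $X$ be a locally finite $2$--complex. Let $d_0,d_1$ be CAT(0) metrics on $X$, in each of which the cells are convex Euclidean polygons of finitely many isometry types. Let $G$ act on $X$ by isometries of both metrics.

Suppose that, for each compact $K\subset X$, the complement of some compact set is covered by finitely many simply connected subsets of $X\setminus K$ that are $K$--tame for both metrics. Then there is a cell-like $G$--span between $\bdy(X,d_0)$ and $\bdy(X,d_1)$.
\end{theorem}

We keep these hypotheses for the rest of the section. Write $\ol X_i=X\cup\bdy_iX$ for the visual compactification of $(X,d_i)$.

\subsection{Construction of the span}
Let $K\subset X$ be compact, and let $U$ be a component of $X\setminus K$. Let $U_i$ be the component of $\ol X_i\setminus K$ containing $U$, and let $\delta\from U\to U_0\times U_1$ be the diagonal map. Let
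\[
Q_U\to U_0\times U_1
\]
be the connected covering associated to the subgroup $\delta_*\pi_1(U)$. It comes with a lift $\tilde\delta\from U\to Q_U$ that is surjective on fundamental groups. Taking the disjoint union over all $U$ gives a space $Q_K$ and a map $\tilde\delta\from X\setminus K\to Q_K$.

By the lifting criterion, $Q_U$ has the following universal property. Given any covering $Q'$ of $U_0\times U_1$ and any lift $\delta'\from U\to Q'$ of $\delta$, there is a unique map of coverings $Q_U\to Q'$ carrying $\tilde\delta$ to $\delta'$. This yields canonical maps $Q_{K'}\to Q_K$ for $K\subset K'$, and $Q_K\to Q_{gK}$ for $g\in G$. They are compatible with the lifts $\tilde\delta$ and with composition.

\begin{definition}[The space $Z$]\label{Def:Z}
Let
\[
Z_K=\bigcap_{L\supset K}\ol{\tilde\delta(X\setminus L)}\;\subset\;Q_K ,
\]
where $L$ ranges over compact subsets of $X$. The canonical maps send $Z_{K'}$ into $Z_K$, and we set $Z=\varprojlim_KZ_K$.
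\end{definition}

Each $Z_K$ lies over $\bdy_0X\times\bdy_1X$. The group $G$ acts on $Z$ by homeomorphisms, and the projections $Z\to\bdy_iX$ are equivariant.

\begin{lemma}\label{Lem:Compact}
For each compact $K$, there is a compact $L\supset K$ such that $\tilde\delta(X\setminus L)$ is relatively compact in $Q_K$. Consequently, each $Z_K$ is a compactum, and so is $Z$.
\end{lemma}

\begin{proof}
Let $A\subset U$ be simply connected and $K$--tame for both metrics. Then $\delta|_A$ lifts to the universal cover $\wt U_0\times\wt U_1$ with relatively compact image. For a suitable choice of covering map $\wt U_0\times\wt U_1\to Q_U$, this lift projects to $\tilde\delta|_A$. Hence $\tilde\delta(A)$ is relatively compact. By hypothesis, finitely many such sets $A$ cover some $X\setminus L$.

The space $Q_K$ is metrizable, so $Z_K$ is a compactum. Finally, the inverse system has a cofinal sequence.
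\end{proof}

\subsection{The fibers}
Fix $\xi\in\bdy_0X$, and let $F_K$ be the preimage of $\xi$ in $Z_K$.

\begin{lemma}\label{Lem:Fiber}
The compactum $F_K$ is nonempty and connected. It is contained in a subspace $T_K\subset Q_K$ that the second projection maps onto a component of $\ol X_1\setminus K$ as a universal covering.
\end{lemma}

\begin{proof}
Let $L$ be as in Lemma~\ref{Lem:Compact}. Choose a nested basis $W_1\supset W_2\supset\cdots$ of connected open neighborhoods of $\xi$ in $\ol X_0\setminus L$. The sets $W_j\cap X$ are connected by Lemma~\ref{Lem:PushIn}.\ref{Itm:Connected}, so they lie in one component $U$ of $X\setminus K$. We have
\[
F_K=\bigcap_j\ol{\tilde\delta(W_j\cap X)},
\]
because the preimage of $W_j$ in $Q_K$ is an open neighborhood of $F_K$, and the $W_j$ shrink to $\xi$. This is a nested intersection of nonempty, compact, connected sets.

Let $T_K$ be the component containing $F_K$ of the preimage of $\{\xi\}\times U_1$ in $Q_U$. It covers $U_1$. A loop in $T_K$ projects to an element $(1,w)$ of $\pi_1(U_0)\times\pi_1(U_1)$ that is conjugate to $\delta_*(v)$ for some $v\in\pi_1(U)$. Then $v$ dies in $\pi_1(U_0)$, so $v=1$ by Lemma~\ref{Lem:PushIn}.\ref{Itm:Injective}. Hence $w=1$, and $T_K$ is simply connected.
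\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Criterion}]
By symmetry, it suffices to show that the preimage of $\xi$ in $Z$ is cell-like. From now on, balls, spheres and the maps $\rho_t$ refer to the metric $d_1$. Let $K_n$ be the closed ball of radius $n$ about $o$, and write $F_n=F_{K_n}$ and $T_n=T_{K_n}$. The preimage of $\xi$ is $\varprojlim F_n$, and we will apply Lemma~\ref{Lem:Recognize}.\ref{Itm:Limit}.

A map from $F_n$ to an ANR extends over a neighborhood $O$ of $F_n$ in $T_n$. So it is enough to find $m$ such that the composition $F_m\to F_n\subset O$ is null-homotopic.

\smallskip
\textbf{Approximation by graphs:} Let $S_m$ be the sphere of radius $m$ about $o$. Let $\Gamma_m$ be the $1$--skeleton of the union of the closed cells meeting $S_m$. Distance from $o$ is not constant on any open $2$--cell, so each such cell contains a point outside $S_m$. Projecting radially from these points, within the cells, gives a map $S_m\to\Gamma_m$. Precomposing with $\rho_m$ gives
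\[
q_m\from\ol X_1\setminus K_m\to\Gamma_m .
\]
The inclusion $\bdy_1X\to\ol X_1$ is homotopic to the restriction of $q_m$, first through the maps $\rho_t$ and then along straight lines in the cells. By (V2) and (V3), the diameters in $\ol X_1$ of the tracks of this homotopy tend uniformly to $0$ as $m\to\infty$.

\smallskip
\textbf{Lifting the approximation:} Let $p\from T_n\to\ol X_1\setminus K_n$ be the projection, so that $p(F_n)\subset\bdy_1X$. Take $m>n$ large enough that $\Gamma_m$ and the tracks miss $K_n$. Lifting the homotopy, we deform the inclusion $F_n\to T_n$ to a map
\[
\tilde q\from F_n\to p^{-1}(\Gamma_m),\qquad p\circ\tilde q=q_m\circ p .
\]
Since $F_n$ is compact and the tracks are small, the lifted homotopy stays in $O$ once $m$ is large enough. Fix such an $m$, and let $u\from F_m\to O$ be the composition of $F_m\to F_n$ with $\tilde q$. It remains to show that $u$ is null-homotopic.

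\smallskip
\textbf{Factoring through a tree:} Since $F_m$ is connected, $u(F_m)$ lies in one component $\Gamma'$ of $p^{-1}(\Gamma_m)$, which covers a component $\Gamma$ of $\Gamma_m$. The map $p\circ u$ extends over $T_m$, as the projection of $T_m$ followed by $q_m$. Since $T_m$ is simply connected, $p\circ u$ lifts to a map $\tilde u\from F_m\to\wt\Gamma$.

Choose a covering $\wt\Gamma\to\Gamma'$ over $\Gamma$ that takes $\tilde u$ to $u$ at one point of $F_m$. By uniqueness of lifts, it does so everywhere. The image $\tilde u(F_m)$ is a compact connected subset of a tree, hence contractible, and it maps onto $u(F_m)\subset O$. Thus $u$ is null-homotopic in $O$.
\end{proof}

\section{Deep half-spaces}\label{Sec:Deep}

We turn to the construction behind Theorem~\ref{Thm:Walls}.

\begin{theorem}\label{Thm:Nonseparation}
Let $X$ be a locally finite, finite-dimensional CAT(0) cube complex, and let $Y_0,Y_1$ be proper CAT(0) spaces. Let $G$ act on $X$ by automorphisms and on each $Y_i$ by isometries. Let $f_i\from X\to Y_i$ be quasi-isometries that are equivariant up to bounded error. Suppose there is $\kappa$ such that $f_i(h)$ is $\kappa$--quasiconvex for $i=0,1$ and all half-spaces $h$. Then there is a closed $G$--invariant set $Z\subset\bdy Y_0\times\bdy Y_1$ whose two projections are cell-like.
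\end{theorem}

We keep these hypotheses throughout the section. Let $\Lambda_i(h)$ be the set of accumulation points of $f_i(h)$ in $\bdy Y_i$. Let $N_i(h)$ be the closure in $\ol Y_i$ of the closed $\kappa$--neighborhood of $f_i(h)$. By (V3), we have $N_i(h)\cap\bdy Y_i=\Lambda_i(h)$. By quasiconvexity and (V2),
\begin{equation}\label{Eqn:Rays}
[y,\eta]\subset N_i(h)\qquad\text{for all }y\in f_i(h)\text{ and }\eta\in\Lambda_i(h).
\end{equation}

\begin{definition}[Deep set]\label{Def:Deep}
For $\xi\in\bdy Y_i$, let $D_\xi$ be the set of half-spaces $h$ such that $\xi\notin\Lambda_i(h^*)$. Define
\[
Z=\bigl\{(\xi,\eta)\in\bdy Y_0\times\bdy Y_1 \;:\; \text{no half-space $h$ has } h\in D_\xi \text{ and } h^*\in D_\eta\bigr\}.
\]
\end{definition}

For the standard metric, the half-spaces that are deep for a boundary point go back to Guralnik \cite{Guralnik}. Intersections of boundaries of half-spaces were studied in \cite{FLM}, using \cite{CapraceLytchak}, and were shown in \cite{FFH} to be contractible in the Tits topology. We need a statement of this kind in the visual topology, for sets that are only quasiconvex, and we prove it directly.

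\begin{lemma}\label{Lem:Deep}
Let $\xi\in\bdy Y_0$. Then:
\begin{enumerate}[$(1)$]
\item\label{Itm:FIP} any finitely many members of $D_\xi$ have a common point;
\item\label{Itm:Escape} every bounded set $A\subset X$ is disjoint from some member of $D_\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha$ be the ray from $f_0(o)$ to $\xi$. Choose a constant $C$ and points $x_n\in X$ with $d(f_0(x_n),\alpha(n))\leq C$. Then $f_0(x_n)\to\xi$. If $h\in D_\xi$, then $x_n\notin h^*$ for all large $n$, which proves \ref{Itm:FIP}.

For \ref{Itm:Escape}, we may assume that $o\in A$. Choose $R$ so that points of $X$ at distance at least $R$ have $f_0$--images at distance at least $\kappa+C+1$. By Lemma~\ref{Lem:Fill}, there are $n$ and a half-space $h$ disjoint from $A$ such that $d(x_n,h^*)\geq R$. Then $\alpha(n)\notin N_0(h^*)$. Since $o\in h^*$, it follows from \eqref{Eqn:Rays} that $\xi\notin\Lambda_0(h^*)$.
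\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Nonseparation}]
The complement of $Z$ is the union of the open sets $(\bdy Y_0\setminus\Lambda_0(h^*))\times(\bdy Y_1\setminus\Lambda_1(h))$, so $Z$ is closed. It is invariant because $g\Lambda_i(h)=\Lambda_i(gh)$. By symmetry, it remains to consider the fiber over a point $\xi\in\bdy Y_0$, which is
\[
N=\bigcap_{h\in D_\xi}\Lambda_1(h)=\bigcap_{h\in D_\xi}N_1(h).
\]
The second equality holds because, by Lemma~\ref{Lem:Deep}.\ref{Itm:Escape}, the last intersection contains no point of $Y_1$. By Lemma~\ref{Lem:Deep}.\ref{Itm:FIP} and compactness, $N$ is nonempty.

Let $O$ be an open neighborhood of $N$ in $\ol Y_1$. By compactness, there are $h_1,\ldots,h_k\in D_\xi$ with $\bigcap_jN_1(h_j)\subset O$. Choose $x\in\bigcap_jh_j$. By \eqref{Eqn:Rays}, we have $[f_1(x),\eta]\subset O$ for every $\eta\in N$. By (V2), sliding along these rays contracts $N$ to $f_1(x)$ inside $O$. Thus $N$ is cell-like by Lemma~\ref{Lem:Recognize}.\ref{Itm:Nbhd}.
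\end{proof}

\section{Proof of the main theorems}\label{Sec:Proofs}

\begin{proof}[Proof of Theorem~\ref{Thm:Squares}]
Let $K\subset X$ be compact. Let $B_0$ and $B_1$ be the balls provided by Proposition~\ref{Prop:Tame} for $d_0$ and $d_1$. By Lemma~\ref{Lem:Fill}, finitely many half-spaces disjoint from $B_0\cup B_1$ cover the complement of a compact set. They are simply connected and $K$--tame for both metrics. Now apply Theorem~\ref{Thm:Criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Walls}]
Let $f\from X\to Y$ be a coarsely equivariant quasi-isometry, with quasi-inverse $f'$. There are finitely many orbits of hyperplanes, and the stabilizer of each acts on it cocompactly. So the sets $f(\hat h)$ are uniformly quasiconvex. In what follows, ``close'' means within a distance independent of all choices.

Let $\gamma$ be a geodesic with endpoints in $f(h)$, and let $z\in\gamma$. If $f'(z)\in h$, then $z$ is close to $f(h)$. Otherwise, note that $f'\circ\gamma$ has bounded jumps and that its endpoints are close to $h$. Hence $z$ lies between two points of $\gamma$ whose $f'$--images are close to $\hat h$. These two points are close to $f(\hat h)$. By quasiconvexity of $f(\hat h)$ and convexity of the metric, $z$ is close to $f(\hat h)\subset f(h)$.

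Thus the sets $f(h)$ are uniformly quasiconvex. Apply Theorem~\ref{Thm:Nonseparation} to the identity of $X$ and to $f$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Median}]
Let $f\from X\to Y$ be a coarsely equivariant quasi-isometry that sends vertices to vertices and coarsely preserves the median $m$. Let $x,x'$ be vertices of a half-space $h$. The geodesic $[f(x),f(x')]$ lies in the cubical convex hull of its endpoints. So each of its points is close to a vertex $z$ with $m(f(x),f(x'),z)=z$. Choose a vertex $w\in X$ with $f(w)$ close to $z$. Then $z$ is close to $f(m(x,x',w))$, and $m(x,x',w)\in h$. Hence the sets $f(h)$ are uniformly quasiconvex, and Theorem~\ref{Thm:Nonseparation} gives a cell-like $G$--span between $\bdy X$ and $\bdy Y$.

An equivariant rescaling of the edges of $X$ gives a CAT(0) metric that is bi-Lipschitz to the standard one, and in which convex subcomplexes remain convex \cite[Section 4]{FFH}. So Theorem~\ref{Thm:Nonseparation} applies to the identity map between the two metrics, and likewise for $Y$. For parallelogram metrics, Theorem~\ref{Thm:Squares} provides the corresponding spans. Concatenating these spans completes the proof.
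\end{proof}

\begin{thebibliography}{FLM18}

\bibitem[Bes96]{Bestvina96}
M.~Bestvina, \emph{Local homology properties of boundaries of groups}, Michigan Math. J. \textbf{43} (1996), 123--139.

\bibitem[Bes04]{BestvinaQ}
M.~Bestvina, \emph{Questions in geometric group theory}, problem list, 2004.

\bibitem[BR96]{BowersRuane}
P.~Bowers and K.~Ruane, \emph{Boundaries of nonpositively curved groups of the form $G\times\mathbb Z^n$}, Glasgow Math. J. \textbf{38} (1996), 177--189.

\bibitem[BH99]{BH}
M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[CL10]{CapraceLytchak}
P.-E.~Caprace and A.~Lytchak, \emph{At infinity of finite-dimensional CAT(0) spaces}, Math. Ann. \textbf{346} (2010), 1--21.

\bibitem[CK00]{CK00}
C.~Croke and B.~Kleiner, \emph{Spaces with nonpositive curvature and their ideal boundaries}, Topology \textbf{39} (2000), 549--556.

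\bibitem[CK02]{CK02}
C.~Croke and B.~Kleiner, \emph{The geodesic flow of a nonpositively curved graph manifold}, Geom. Funct. Anal. \textbf{12} (2002), 479--545.

\bibitem[DL15]{DescombesLang}
D.~Descombes and U.~Lang, \emph{Convex geodesic bicombings and hyperbolicity}, Geom. Dedicata \textbf{177} (2015), 367--384.

\bibitem[FFH23]{FFH}
T.~Fern\'os, D.~Futer, and M.~Hagen, \emph{Homotopy equivalent boundaries of cube complexes}, arXiv:2303.06932.

\bibitem[FLM18]{FLM}
T.~Fern\'os, J.~L\'ecureux, and F.~Math\'eus, \emph{Random walks and boundaries of CAT(0) cubical complexes}, Comment. Math. Helv. \textbf{93} (2018), 291--333.

\bibitem[Fer80]{Ferry}
S.~Ferry, \emph{Shape equivalence does not imply CE equivalence}, Proc. Amer. Math. Soc. \textbf{80} (1980), 154--156.

\bibitem[FLS24]{FLS}
E.~Fioravanti, I.~Levcovitz, and M.~Sageev, \emph{Coarse cubical rigidity}, J. Topol. \textbf{17} (2024).

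\bibitem[GM12]{GM12}
C.~Guilbault and C.~Mooney, \emph{Cell-like equivalences and boundaries of CAT(0) groups}, Geom. Dedicata \textbf{160} (2012), 119--145.

\bibitem[GM14]{GM14}
C.~Guilbault and C.~Mooney, \emph{Boundaries of Croke--Kleiner-admissible groups and equivariant cell-like equivalence}, J. Topol. \textbf{7} (2014); arXiv:1305.5186.

\bibitem[Gui05]{Guirardel}
V.~Guirardel, \emph{C\oe ur et nombre d'intersection pour les actions de groupes sur les arbres}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{38} (2005), 847--888.

\bibitem[Gur06]{Guralnik}
D.~Guralnik, \emph{Coarse decompositions of boundaries for CAT(0) groups}, preprint, 2006.

\bibitem[Hag08]{Haglund}
F.~Haglund, \emph{Finite index subgroups of graph products}, Geom. Dedicata \textbf{135} (2008), 167--209.

\bibitem[MS82]{MardesicSegal}
S.~Marde\v si\'c and J.~Segal, \emph{Shape theory}, North-Holland, 1982.

\bibitem[MW02]{McCammondWise}
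J.~McCammond and D.~Wise, \emph{Fans and ladders in small cancellation theory}, Proc. London Math. Soc. (3) \textbf{84} (2002), 599--644.

\bibitem[Moo09]{Mooney}
C.~Mooney, \emph{All CAT(0) boundaries of a group of the form $H\times K$ are CE equivalent}, Fund. Math. \textbf{203} (2009), 97--106.

\bibitem[Ont05]{Ontaneda}
P.~Ontaneda, \emph{Cocompact CAT(0) spaces are almost geodesically complete}, Topology \textbf{44} (2005), 47--62.

\bibitem[Qin13]{Qing}
Y.~Qing, Ph.D. thesis, Tufts University, 2013.

\bibitem[Sag95]{Sageev}
M.~Sageev, \emph{Ends of group pairs and non-positively curved cube complexes}, Proc. London Math. Soc. (3) \textbf{71} (1995), 585--617.

\bibitem[Wil05]{Wilson}
J.~Wilson, \emph{A CAT(0) group with uncountably many distinct boundaries}, J. Group Theory \textbf{8} (2005), 229--238.

\end{thebibliography}
\end{document}
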